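# Temperature, uniqueness and stability of warm turbulence in the Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a homogeneous isotropic gas of hard spheres that receives particles of mean energy $E_f$ and loses every particle leaving an energy window $(E_{\min},E_{\max})$. For the full nonlinear Boltzmann equation and a sufficiently wide window, we prove that there is exactly one steady state and that it is stable. Apart from freshly injected particles, it is close to a Maxwell-Boltzmann distribution right up to both cut-offs. We determine its fluxes and temperature with error estimates and no adjustable constant. For widely separated scales, $T\simeq E_{\max}/\ln[E_{\max}^{5/2}/(E_{\min}^{3/2}E_f)]$. This corrects the prediction of dimensional analysis and of the differential approximation at leading order.

---

A turbulent system transports conserved quantities from the scale where they are supplied to the scales where they are removed. In weakly nonlinear wave systems the transport is described by the Kolmogorov-Zakharov spectra, which are power-law solutions of a kinetic equation [1]. The Boltzmann equation has formal solutions of the same kind, but for hard spheres they are nonlocal and their fluxes point the wrong way [2]. In such cases one expects a *warm cascade*, in which the fluxes cross an almost thermal distribution [3,4].

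Proment, Nazarenko, Asinari and Onorato [5] found such states, $n\approx Ae^{-E/T}$, in simulations of a forced and damped hard-sphere gas. On dimensional grounds they proposed a particle flux proportional to $A^2E_{\min}^{7/2}e^{-2E_{\min}/T}$ and an energy flux proportional to $A^2E_{\max}^{9/2}e^{-2E_{\max}/T}$. These give

$$
T=\frac{2(E_{\max}-E_{\min})}{\frac92\ln E_{\max}-\frac72\ln E_{\min}-\ln E_f+c_3}. \tag{1}
$$

The fitted constant $c_3$ varied between $-4.21$ and $-1.05$. A differential approximation gives $c_3=2\ln(2/9)$ [6]. Both arguments assume that interactions are local in energy. Israeli and Falkovich [7] have recently challenged this assumption for warm cascades of waves, using scaling arguments and numerics.

A related problem arises in evaporative cooling. There, Luiten, Reynolds and Walraven [8] computed the losses above an energy threshold by assuming a truncated Maxwell-Boltzmann (MB) distribution, an ansatz they supported numerically. Evaporative losses were balanced against injection in [9]. To our knowledge, neither that ansatz nor (1) has been derived from the collision integral with control of the error.

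This Letter addresses three questions. Must a steady state be close to equilibrium? What are its fluxes and temperature? Is it unique and stable? We first obtain bounds valid for every steady state, then evaluate the fluxes, and finally study perturbations. The overall scheme of compactness, linearization and selection of the temperature by a balance law follows Mischler and Mouhot's work on weakly inelastic gases [10]. The additional difficulty here is that the temperature is selected by an exponentially small tail, whose *relative* error must be controlled.

Let $x,y,z$ denote energies, and let $I=(E_{\min},E_{\max})$ with $E_{\min}>0$. After angular integration [6], the model of [5] reads

$$
\sqrt x\,\partial_t n=Q(n,n)+\eta\phi\ \ \text{in } I,\qquad n=0\ \ \text{outside } I, \tag{2}
$$

where

$$
\begin{aligned}
&Q(p,q)=G(p,q)-\tfrac12(p\,\nu_q+q\,\nu_p),\\
&G(p,q)(x)=\iint W\,p(y)q(z)\,dy\,dz,\qquad W=\min\{x,y,z,(y+z-x)_+\}^{1/2},\\
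&\nu_q(y)=\int w(y,z)q(z)\,dz,\qquad w(y,z)=\int W\,dx .
\end{aligned} \tag{3}
$$

Integrals run over $(0,\infty)$ unless limits are shown. The symmetry $x\to y+z-x$ gives the conservation laws $\int Q=\int xQ=0$.

The injection rate is $\eta>0$. The forcing profile $\phi$ is any probability density supported in $[E_{\min},\theta E_{\max}]$, with $\theta\in(0,1)$ fixed, and $E_f$ is its mean. A steady state is a nonnegative, integrable, time-independent solution of (2). Its temperature and amplitude are those of the MB distribution with the same mass and energy:

$$
T=\frac{2\int x^{3/2}n}{3\int x^{1/2}n},\qquad A=\frac{\int x^{1/2}n}{\gamma T^{3/2}},\qquad \gamma=\frac{\sqrt\pi}{2}. \tag{4}
$$

Let $\eta_-,\epsilon_-$ be the rates at which particles and energy are lost below $E_{\min}$, and $\eta_+,\epsilon_+$ the rates above $E_{\max}$. We omit the factor $2\pi$ included in the densities and fluxes of [5,6]. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\theta$ and may change from line to line.

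**Theorem.** *Equation (2) has a steady state. If $E_{\max}/E_{\min}$ exceeds a constant depending only on $\theta$, this state is unique and locally exponentially stable in $L^1(I)$. With $b=E_{\max}/T$, it satisfies*

$$
n(x)=Ae^{-x/T}\,[1+O(b^{-1})]+\frac{\eta\phi(x)}{\nu_n(x)} \tag{5}
$$

*uniformly on $I$. Its fluxes are*

$$
\begin{aligned}
\eta_-&=\tfrac23A^2T^2E_{\min}^{3/2}\,[1+O(e^{-cb})], & \epsilon_-&=\tfrac35E_{\min}\,\eta_-,\\
\eta_+&=\gamma A^2T^{7/2}\,(b-\tfrac52)\,e^{-b}\,[1+O(b^{-2})],\quad & \epsilon_+&=(E_{\max}+T)\,\eta_+\,[1+O(b^{-2})].
\end{aligned} \tag{6}
$$

*Its temperature obeys*

$$
b+\tfrac12\ln b-\frac{\kappa}{b}=\Lambda+O(b^{-2}), \tag{7}
$$

*where*

$$
\Lambda=\ln\left[\frac{3\sqrt\pi}{4}\left(\frac{E_{\max}}{E_{\min}}\right)^{3/2}\frac{E_{\max}-E_f}{E_f-\frac35E_{\min}}\right],\qquad \kappa=\frac{E_{\max}}{E_{\max}-E_f}-\frac52,
$$

*and its amplitude obeys*

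$$
A^2=\frac{3\eta}{2T^2E_{\min}^{3/2}}\left(1-\frac{E_f}{E_{\max}+T}\right)[1+O(b^{-2})]. \tag{8}
$$

Inverting (7) gives the formula that replaces (1):

$$
\frac{E_{\max}}{T}=\Lambda-\frac12\ln\Lambda+\frac{\ln\Lambda+4\kappa}{4\Lambda}+O\!\left(\frac{\ln^2\Lambda}{\Lambda^2}\right). \tag{9}
$$

The theorem assumes neither weak forcing nor closeness to equilibrium. Since $Q$ is quadratic, uniqueness also implies that $T$ is exactly independent of $\eta$, as observed in [5].

We begin the proof with existence. The nonnegative measures on $\bar I$ with $\int\sqrt x\,dn=1$ form a convex, weakly-∗ compact set. Put $J(n)=\int_{I^c}G(n,n)>0$. For small $\delta>0$ the map

$$
n\mapsto n+\delta\,x^{-1/2}\,[\,1_IG(n,n)-\nu_nn+J(n)\phi\,]
$$

preserves this set. It is continuous because $W$ and $w$ are, so the Schauder-Tychonoff theorem provides a fixed point. The fixed point has the density $[1_IG(n,n)+J\phi]/\nu_n$, and multiplying it by $(\eta/J)^{1/2}$ gives a steady state.

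From now on $n$ is an *arbitrary* steady state, measured in units where $A=T=1$. Thus $I=(a,b)$ with $a=E_{\min}/T$, and the forcing $f=\eta\phi$ has mean energy $x_f=E_f/T$. The moments $m_k=\int x^kn$ satisfy $m_{1/2}=\gamma$ and $m_{3/2}=3\gamma/2$. We write

$$
M=e^{-x},\quad M_I=1_IM,\quad R=M-M_I,\quad \omega=\sqrt x+x,\quad \|q\|_\lambda=\int|q|\,e^{\lambda x}dx .
$$

The subscript of a norm always denotes the exponent of its weight.

For $x\le y$ one has $w(x,y)=\sqrt x\,(y+x/3)$. Therefore

$$
\max(x\sqrt y,\sqrt x\,y)\le w(x,y)\le C\omega(x)\omega(y),\qquad |\nu_q|\le C\omega\|q\|_{1/2}. \tag{10}
$$

Integrating the bounds $W\le\sqrt{(y+z-x)_+}$ and $W\le\sqrt x$ over $0<x<y+z$ gives, respectively,

$$
\|G(p,q)\|_\lambda\le\gamma\lambda^{-3/2}\|p\|_\lambda\|q\|_\lambda,\qquad \|Q(p,q)/\omega\|_{1/2}\le C\|p\|_{1/2}\|q\|_{1/2}. \tag{11}
$$

Where $W>0$ we have $W^2\le\min\{x,\,z-(x-y)_+\}$. This gives the pointwise bounds

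$$
\begin{aligned}
|G(M,q)(x)|&\le\min(\sqrt x,1)\int e^{-(x-y)_+}|q(y)|\,dy,\\
|G(p,q)(x)|&\le\min(\sqrt x,1)\,e^{-x}\,\|p\|_1\|q\|_1 .
\end{aligned} \tag{12}
$$

On the whole half-line $Q(n,n)=d-f$, where $d=1_{I^c}G(n,n)\ge0$ is the sink. For $x<a$ and $y,z\in I$, the kernel is exactly $W=\sqrt x$. Hence $d=m_0^2\sqrt x$ on $(0,a)$, and

$$
\eta_-=\tfrac23a^{3/2}m_0^2,\qquad \epsilon_-=\tfrac35a\,\eta_- . \tag{13}
$$

The conservation laws read

$$
\eta=\eta_-+\eta_+,\qquad x_f\eta=\epsilon_-+\epsilon_+ . \tag{14}
$$

Since $\epsilon_+\ge b\eta_+$ and $a\le x_f\le\theta b$, they imply

$$
\eta_+\le\theta\eta,\qquad \epsilon_+\ge\tfrac25x_f\eta . \tag{15}
$$

Our main tool is a convex version of Fjørtoft's argument [11]. Let $\psi\ge0$ be convex, and subtract from it the affine function that agrees with it at $a$ and $b$. The difference is nonpositive on $I$ and nonnegative outside, and so is $Q(n,n)$. By conservation, $\int\psi\,Q(n,n)\ge0$. Since (10) gives $\nu_n\ge\gamma x$, we obtain

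$$
\gamma\int x\psi\,n\le\int\psi\,G(n,n). \tag{16}
$$

Neither the forcing nor the cut-offs appear in this inequality.

We first use (16) to obtain an exponential moment, in the spirit of [12]. Take $\psi=e^{\lambda x}-1$, bound $W$ by $\sqrt{\min(y,z)}$, and use

$$
e^{s+t}-1-s-t=(e^s-1-s)+(e^t-1-t)+(e^s-1)(e^t-1).
$$

With $\chi(s)=(s-2)e^s+s+2=\sum_{k\ge3}(k-2)s^k/k!$ and $H(\lambda)=\int\chi(\lambda x)\,n$, the result is

$$
\gamma H\le\int(e^{\lambda x}-1)\,n\ \int\sqrt x\,(e^{\lambda x}-1)\,n .
$$

Now $e^s-1\le C(s+\chi)$, $\sqrt s\,(e^s-1)\le C(s^{3/2}+\chi)$ and $m_1^2\le m_{1/2}m_{3/2}$. It follows that

$$
H\le C(\lambda+H)(\lambda+\lambda^{-1/2}H).
$$

This excludes $H=\lambda^{3/2}$ for $0<\lambda\le\lambda_0$, where $\lambda_0<1$ is an absolute constant. The function $H$ is continuous and is $o(\lambda^{3/2})$ as $\lambda\to0$. Hence $H(\lambda_0)<\lambda_0^{3/2}$, and so $\int_1^\infty e^{\lambda_0x}n\le C$.

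In particular $m_1\ge m_{3/2}^2/m_2\ge c$, so $\nu_n\ge c\omega$ by (10). The steady equation, together with (13) and (15), now gives

$$
m_0\le C\int\frac{G(n,n)+f}{\sqrt x}\le Cm_{1/2}^2+Ca\,m_0^2\le C .
$$

The last step uses $\sqrt a\,m_0\le m_{1/2}$. Also $m_0\ge m_{1/2}^2/m_1\ge c$. We have shown that every steady state satisfies

$$
\|n\|_{\lambda_0}\le C,\qquad c\omega\le\nu_n\le C\omega,\qquad ca^{3/2}\le\eta\le Ca^{3/2}. \tag{17}
$$

Applying (11) and (15) to $\epsilon_+=\int_b^{2b}xG(n,n)$ yields, for every $\lambda>0$,

$$
ca^{5/2}\le x_f\eta\le C\lambda^{-3/2}\,b\,e^{-\lambda b}\,\|n\|_\lambda^2 . \tag{18}
$$

With $\lambda=\lambda_0$ this gives $a\le Ce^{-cb}$. Consequently $a\to0$ whenever $b/a\to\infty$.

We can now show that steady states are necessarily warm: for each fixed $\lambda<1$,

$$
\|n-M\|_\lambda\to0\quad\text{as } E_{\max}/E_{\min}\to\infty, \tag{19}
$$

uniformly over forcings and steady states.

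Take any sequence with $b/a\to\infty$, and write $n=1_Ig+f/\nu_n$ with $g=G(n,n)/\nu_n$. By (17), $\|f/\nu_n\|_0\le Ca\to0$. The functions $g$ are uniformly bounded, because $G(n,n)\le m_0^2\sqrt x$. They are equicontinuous on compact subsets of $(0,\infty)$, because $W$ is uniformly $\frac12$-Hölder in $x$ and $\nu_n$ is uniformly locally Lipschitz. With the tail bound in (17), a subsequence therefore converges to a bounded function $n_\infty$ in every norm $\|\cdot\|_\lambda$ with $\lambda<\lambda_0$.

Since $\|Q(n,n)\|_0=2\eta\to0$, the limit satisfies $Q(n_\infty,n_\infty)=0$. By the H-theorem [13], a bounded nonnegative zero of the collision integral with all moments finite is an MB distribution. Our normalization forces $n_\infty=M$. This proves (19) for $\lambda<\lambda_0$ and shows that $b\to\infty$.

To reach all $\lambda<1$, put $Z(\lambda)=\|n\|_\lambda$. Inequality (16) with $\psi=e^{\lambda x}$ and the bound (11) give $Z'\le\lambda^{-3/2}Z^2$. Thus

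$$
1/Z(\lambda')\ge1/Z(\lambda)-\lambda^{-3/2}(\lambda'-\lambda)\qquad(\lambda'>\lambda).
$$

Suppose the supremum $\lambda_*$ of the exponents for which (19) holds were less than 1. For $\lambda$ slightly below $\lambda_*$ we have $1/Z(\lambda)\to1-\lambda>1-\lambda_*$, so $Z$ stays bounded at some $\lambda'>\lambda_*$. Hölder's inequality then extends (19) beyond $\lambda_*$, a contradiction.

From here on $E_{\max}/E_{\min}$, and hence $b$, is large. Two linear estimates turn (19) into a quantitative statement. The first concerns thermal energies and the linearized operator $\mathcal Lu=2Q(M,u)$. Both include a spectral parameter $\mu$, which will be needed for stability.

**Lemma 1.** *If $\operatorname{Re}\mu\ge0$, $\|u\|_{1/2}<\infty$ and $\int x^{1/2}u=\int x^{3/2}u=0$, then*

$$
\|u\|_{1/2}\le C\,\|(\mathcal Lu-\mu\sqrt x\,u)/\omega\|_{1/2}.
$$

*Proof.* Use the classical splitting $\mathcal L=K-\nu_M$, with $Ku=2G(M,u)-M\nu_u$. By (10) and (12), the map $e^{x/2}u\mapsto e^{x/2}Ku/\omega$ has a kernel satisfying

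$$
|k(x,y)|\le\frac{Ce^{-|x-y|/2}}{1+x}+C(1+y)e^{-(x+y)/2}.
$$

The function $y\mapsto k(\cdot,y)\in L^1$ is continuous on $[0,\infty)$ and vanishes at infinity. Its range is therefore relatively compact, and $K/\omega$ is compact in $\|\cdot\|_{1/2}$.

If the lemma fails, there are admissible $u_j,\mu_j$ with $\|u_j\|_{1/2}=1$ whose residuals $r_j=\mathcal Lu_j-\mu_j\sqrt x\,u_j$ satisfy $\|r_j/\omega\|_{1/2}\to0$. Write

$$
u_j=\frac{\omega}{\nu_M+\mu_j\sqrt x}\cdot\frac{Ku_j-r_j}{\omega}.
$$

Along a subsequence, the first factor converges boundedly and pointwise (to zero if $|\mu_j|\to\infty$), and the second converges in norm. So $u_j\to u$ with $\|u\|_{1/2}=1$. It follows that $\mu_j$ has a finite limit $\mu$ and that $\mathcal Lu=\mu\sqrt x\,u$.

The kernel bound gives $|u|\le Ce^{-x/2}/(1+x)$, so $h=u/M$ satisfies $\int\omega M|h|^2<\infty$. The usual symmetrization is then justified and yields

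$$
\mu\int\sqrt x\,M|h|^2=-\frac14\iiint We^{-y-z}\,|h(x)+h(y+z-x)-h(y)-h(z)|^2 .
$$

Since $\operatorname{Re}\mu\ge0$, the right side vanishes, so $h$ is affine. The two moment conditions give $u=0$, a contradiction. ∎

Fix $\lambda_1=(3+\theta)/4$. By (19), $\|n\|_{\lambda_1}\le C$. On the support of $f$ we have $e^x\le1+xe^{\theta b}$, so (18) gives

$$
\|f\|_1\le\eta+x_f\eta\,e^{\theta b}\le Ce^{-cb}.
$$

Together with (11) and (17), this implies

$$
\|(d+f)/\omega\|_{1/2}\le C\big(a+e^{-(\lambda_1-1/2)b}+\eta/\sqrt a+\|f\|_1\big)\le Ce^{-cb}.
$$

Apply Lemma 1 to $\mathcal L(n-M)=d-f-Q(n-M,n-M)$. The quadratic term is absorbed by means of (11) and (19), leaving

$$
\|n-M\|_{1/2}\le Ce^{-cb}. \tag{20}
$$

The second estimate carries this information up to the cut-off. For $\frac12\le s\le1$, let $\ell(s)=\min\{b,1/(1-s)\}$.

**Lemma 2.** *Let $p\ge0$ and $u$ be integrable and supported in $I$. Suppose that $\|p-M\|_{1/2}\le1/b$ and that $\|p-M_I\|_t\le1$ for some $t\in[\frac12,1]$. If $\operatorname{Re}\mu\ge0$ and $r=1_I[2Q(p,u)-\mu\sqrt x\,u]$, then*

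$$
\|u\|_t\le Cb^2\left[b\,\|u\|_{1/2}+\int_{1/2}^t\frac{\|r\|_s}{\ell(s)^2}\,ds\right].
$$

*Proof.* On $I$ we have $(\nu_p+\mu\sqrt x)\,u=2G(p,u)-p\nu_u-r$. By (10), $|\nu_p+\mu\sqrt x|\ge\nu_p\ge\gamma(1-C/b)\,x$. Also $\|p\|_s\le\ell+1$ for $s\le t$. Take absolute values, integrate against $e^{sx}$ and use (11). Then $U(s)=\|u\|_s$ satisfies

$$
U'\le2(1+C/b)\,s^{-3/2}(\ell+1)\,U+Cb\,\ell\,U(\tfrac12)+C\|r\|_s .
$$

The coefficient of $U$ is at most $2\ell+C$, because $\ell\le b$ and $(1-s)\ell\le1$. Moreover $\exp\int_s^12\ell\le e^2b^2/\ell(s)^2$. Gronwall's inequality completes the proof. ∎

We also need the error made by truncating $M$. On $I$, (12) gives

$$
G(M,R)\le\min(\sqrt x,1)\,(ae^{-x}+e^{-b}),
$$

while (10) gives $\nu_R\le Ce^{-cb}\omega$. Hence, whenever $|p|\le M$ and $|q|\le R$,

$$
\|1_IQ(p,q)\|_s\le C\,[e^{-cb}+e^{-(1-s)b}]\le C\ell^2/b^2 . \tag{21}
$$

If only $|q|\le(1+x)R$, the same computation gives (21) with an extra factor $b$.

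Now apply Lemma 2 with $u=n-M_I$, $p=(n+M_I)/2$ and $\mu=0$. The residual is $r=-f+1_IQ(M+M_I,R)$. We use (20), the bound on $\|f\|_1$, the first bound in (21), and

$$
\int_{1/2}^1\ell^{-2}e^{-(1-s)b}\,ds\le3b^{-3}.
$$

The lemma then says that $\|u\|_t\le2$ implies $\|u\|_t\le C/b$. Since $\|u\|_t$ is continuous in $t$ and small at $t=\frac12$, we conclude that

$$
\|n-M_I\|_1=\int_a^b|e^xn(x)-1|\,dx\le C/b . \tag{22}
$$

To obtain the pointwise statement, write the steady equation on $I$ as

$$
\nu_n(n-M)-f=2G(M_I,u)+G(u,u)-G(M+M_I,R)-M\nu_{n-M}.
$$

By (12), (20) and (22), the right side divided by $\nu_nM$ is bounded in modulus by $C(b^{-1}+e^{x-b})/(1+x)+Ce^{-cb}\le C/b$. This proves (5).

We can now evaluate the fluxes. For $x>b$ and $y,z\in I$, the kernel is $W=\sqrt{(y+z-x)_+}$. For $p,q$ supported in $I$ and $k=0,1$, it follows that

$$
B_k(p,q):=\int_b^\infty(x-b)^kG(p,q)\,dx=\iint p(y)q(z)\,h_k(y+z-b)\,dy\,dz,
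$$

where $h_0(t)=\frac23t_+^{3/2}$ and $h_1(t)=\frac4{15}t_+^{5/2}$. These kernels satisfy $\int h_ke^{-t}=\gamma$ and $\int t\,h_ke^{-t}=\gamma(k+\frac52)$. Directly from the definition,

$$
|B_k(M_I,q)|\le\gamma e^{-b}\|q\|_1,\qquad |B_k(p,q)|\le Ce^{-b}\|p\|_1\|q\|_1 . \tag{23}
$$

The convolution of $M_I$ with itself is

$$
(M_I*M_I)(b+t)=[\,b-t+O(a)\,]\,e^{-b-t},\qquad 0<t<b. \tag{24}
$$

Combining (22)–(24), we find

$$
B_k(n,n)=\gamma e^{-b}\,[\,b-k-\tfrac52+O(1/b)\,].
$$

Since $\eta_+=B_0(n,n)$ and $\epsilon_+=b\eta_++B_1(n,n)$, the second line of (6) follows. The first line follows from (13) and (20).

Eliminating $\eta$ from (14) gives

$$
(x_f-\tfrac35a)\,\eta_-=[\,b+1-x_f+O(1/b)\,]\,\eta_+ .
$$

Hence $\eta_+/\eta=x_f/(b+1)+O(b^{-2})$, which yields (8). Inserting (6) in the same relation gives

$$
\tfrac23a^{3/2}(x_f-\tfrac35a)=\gamma e^{-b}(b-\tfrac52)(b+1-x_f)\,[1+O(b^{-2})].
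$$

With $a=bE_{\min}/E_{\max}$ and $x_f=bE_f/E_{\max}$, the logarithm of this equation is (7). Thus (5)–(8) hold for every steady state.

Uniqueness and stability both follow from the next statement.

**Lemma 3.** *Let $p\ge0$ be supported in $I$, with $\|p-M\|_{1/2}\le Cb^{-2}$ and $\|p-M_I\|_1\le C/b$. Suppose that $v\in L^1(I)$ solves $2Q(p,v)=\mu\sqrt x\,v$ on $I$, with $\operatorname{Re}\mu\ge0$. If $b$ is large enough, then $v=0$.*

*Proof.* Extend $v$ by zero and write

$$
v=v_0+v_\perp,\qquad v_0=[\sigma+\tau(x-\tfrac32)]M,
$$

where $v_\perp$ has zero mass and energy. Put $S=|\sigma|+|\tau|$ and $V=\|v\|_1$. On the half-line, $2Q(p,v)=\mu\sqrt x\,v+D$ with $D=2\cdot1_{I^c}G(p,v)$. The conservation laws give

$$
\gamma\mu\,\sigma=-\int D,\qquad \tfrac32\gamma\mu\,(\sigma+\tau)=-\int xD . \tag{25}
$$

Using $W=\sqrt x$ below $a$ and (11) above $b$, we have $\|D/\omega\|_{1/2}\le C(a+e^{-b/2})V$. Therefore $|\mu|S\le Ce^{-cb}V$.

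We first bound $v_\perp$. It satisfies

$$
\mathcal Lv_\perp-\mu\sqrt x\,v_\perp=D+\mu\sqrt x\,v_0-2Q(p-M,v),
$$

so Lemma 1 and (11) give $\|v_\perp\|_{1/2}\le Cb^{-2}S+Ce^{-cb}V$.

Next apply Lemma 2 to $u=1_Iv_\perp$. Since $Q(M,v_0)=0$, the residual on $I$ is

$$
r=\mu\sqrt x\,v_0-2Q(p-M_I,1_Iv_0)+2Q(R,1_Iv_0)+2Q(M,1_{I^c}v_0).
$$

In the norm $\|\cdot\|_s$ on $I$, the first term is at most $Ce^{-cb}V$. The last two terms are at most $CS\ell^2/b$, by (21) and the remark following it. The second term obeys the same bound, by (11) and the inequalities

$$
\|1_Iv_0\|_s\le CS\ell^2,\qquad \|\omega(p-M_I)\|_s\le C\ell\,\|p-M_I\|_1\le C\ell/b,\qquad \sup_I|\nu_{p-M_I}|\le C/b .
$$

Hence $\|u\|_1\le CbS+Ce^{-cb}V$. As $V\le\|u\|_1+Cb^2S$, we obtain

$$
V\le Cb^2S,\qquad \|u\|_1\le CbS,\qquad \|v_\perp\|_{1/2}\le Cb^{-2}S . \tag{26}
$$

These bounds close the system (25). Put $\alpha=\frac23a^{3/2}$ and $\beta=\gamma b^2e^{-b}$. By (6) and (15), $\beta\le Cb\alpha$ and $a\alpha\le C\beta$. At the lower sink,

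$$
\int_0^aD=2\alpha\int p\int v=\alpha\,[\,2\sigma-\tau+O(S/b)\,],\qquad \int_0^axD=\tfrac35a\int_0^aD .
$$

At the upper sink, (23) and (26) allow us to replace $B_k(p,v)$ by $B_k(M_I,1_Iv_0)$ with an error $O(be^{-b}S)$. Using (24), for $k=0,1$,

$$
\begin{aligned}
\int_b^\infty(x-b)^kD&=\int_0^b(M_I*M_I)(b+t)\,[2\sigma+\tau(b+t-3)]\,h_k(t)\,dt+O(be^{-b}S)\\
&=\beta\,[\,\tau+O(S/b)\,].
\end{aligned}
$$

Combine the two equations (25) so that $D$ is tested against $1-x/(b+1)$. The leading contributions of the upper sink cancel, leaving $O(\beta S/b^2)=O(\alpha S/b)$. In the second equation of (25), the lower sink contributes only $O(a\alpha S)=O(\beta S)$. With $\xi=\gamma\mu$ and $\beta'=\frac23b\beta$, we arrive at

$$
\begin{aligned}
(\xi+2\alpha)\,\sigma&=\alpha\tau+O\big((|\xi|+\alpha)S/b\big),\\
(\xi+\beta')\,\tau&=-\xi\sigma+O(\beta'S/b).
\end{aligned}
$$

Since $\operatorname{Re}\xi\ge0$, we have $|\xi+\rho|\ge\max(|\xi|,\rho)$ for every $\rho>0$. Thus $|\sigma|\le\frac12|\tau|+CS/b$ and $|\tau|\le|\sigma|+CS/b$. For large $b$ this forces $S=0$, and (26) gives $v=0$. ∎

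Suppose that $\tilde n$ is another steady state with the same forcing and cut-offs. Both states satisfy (7) and (8). In the units of $n$, this gives $\tilde T=1+O(b^{-3})$ and $\tilde A=1+O(b^{-2})$, so $\tilde Ae^{-x/\tilde T}=M[1+O(b^{-2})]$ on $I$. By (20) and (22), applied to each state, $p=(n+\tilde n)/2$ meets the hypotheses of Lemma 3. Since $Q(p,\tilde n-n)=0$ on $I$, we conclude that $\tilde n=n$.

For stability, regard (2) as an ordinary differential equation in $L^1(I)$ with a continuous quadratic vector field. Its linearization at $n$ is the sum of two operators. One is multiplication by $-\nu_n/\sqrt x\le-c$. The other is an integral operator whose kernel is a continuous $L^1$-valued function of $y\in\bar I$, so it is compact. By the Fredholm alternative, any spectral point with $\operatorname{Re}\mu\ge0$ is an eigenvalue, and Lemma 3 with $p=n$ excludes these. The spectrum is therefore a compact subset of the open left half-plane, and the principle of linearized stability gives local exponential stability. The theorem is proved.

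The proof shows where the locality assumption behind (1) fails. Particles reach the lower sink in a single collision between two thermal particles, which gives $T^2E_{\min}^{3/2}$ in place of $E_{\min}^{7/2}$. They reach the upper sink when a pair whose *total* energy just exceeds $E_{\max}$ hands nearly all of it to one partner. This costs a factor $e^{-E_{\max}/T}$, as in evaporative cooling [8], rather than $e^{-2E_{\max}/T}$. Moreover, by (5), the distribution jumps at the cut-offs instead of forming the linear fronts of the differential model [6].

No choice of the constant $c_3$ removes the discrepancy. Set $E_f=E_{\min}^{q}E_{\max}^{1-q}$ with $0<q<1$, and let $E_{\max}/E_{\min}\to\infty$. By (9), the ratio of the prediction (1) to the true temperature tends to

$$
\frac{6+4q}{7+2q}.
$$

This equals one only for $q=\frac12$, that is, for $E_f=\sqrt{E_{\min}E_{\max}}$. To make (1) correct for widely separated scales, one would need the scale-dependent value

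$$
c_3=\ln\frac{\sqrt{E_{\min}E_{\max}}}{E_f}-\ln\Lambda+\ln\frac{9\pi}{16}+o(1),
$$

which offers an explanation of the drift reported in [5].

The reference case of [5] has $E_{\min}=5$, $E_f=36$ and $E_{\max}=250$. It lies almost exactly where the two leading-order laws coincide, since $\sqrt{5\cdot250}\approx35.4$. There, (7) without its remainder gives $T\approx36.4$ with no fitting, while (1) with the fitted range of $c_3$ gives $33.6\le T\le42.9$. This is only a consistency check, because our compactness arguments do not supply numerical values for the error constants or for the threshold on $E_{\max}/E_{\min}$.

In summary, for a wide energy window the forced and damped isotropic hard-sphere Boltzmann equation has a unique steady state. This state is a stable warm cascade, described by a truncated MB distribution up to both cut-offs. Its two fluxes are set by nonlocal collisions, and their balance (7) fixes the temperature with relative error $O(\Lambda^{-3})$.

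Whether this state attracts all initial data remains open. The convexity argument behind (16) uses only the two conservation laws and the position of the source between the sinks. It may therefore also be useful for warm cascades in four-wave kinetic equations.

---

[1] V. E. Zakharov, V. S. L'vov, and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[2] A. Kats, V. Kontorovich, S. Moiseev, and V. Novikov, ZhETF Pis'ma Red. **21**, 13 (1975); A. Kats, Sov. Phys. JETP **44**, 1106 (1976).

[3] S. Dyachenko, A. C. Newell, A. Pushkarev, and V. E. Zakharov, Physica D **57**, 96 (1992); C. Connaughton and S. Nazarenko, Phys. Rev. Lett. **92**, 044501 (2004).

[4] G. Tibone, G. Krstulovic, and M. Onorato, arXiv:2606.07763 (2026).

[5] D. Proment, S. Nazarenko, P. Asinari, and M. Onorato, *Warm turbulence in the Boltzmann equation*, arXiv:1103.5319; EPL **96**, 24004 (2011).

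[6] D. Proment, M. Onorato, P. Asinari, and S. Nazarenko, arXiv:1101.4137; Physica D **241**, 600 (2012).

[7] B. Y. Israeli and G. Falkovich, arXiv:2609.19432 (2026).

[8] O. J. Luiten, M. W. Reynolds, and J. T. M. Walraven, Phys. Rev. A **53**, 381 (1996).

[9] C. F. Roos, P. Cren, D. Guéry-Odelin, and J. Dalibard, arXiv:cond-mat/0206581; Europhys. Lett. **61**, 187 (2003).

[10] S. Mischler and C. Mouhot, arXiv:math/0701449; Commun. Math. Phys. **288**, 431 (2009).

[11] R. Fjørtoft, Tellus **5**, 225 (1953).

[12] A. V. Bobylev, J. Stat. Phys. **88**, 1183 (1997); R. Alonso, J. A. Cañizo, I. Gamba, and C. Mouhot, Commun. Partial Differ. Equ. **38**, 155 (2013).

[13] C. Cercignani, R. Illner, and M. Pulvirenti, *The Mathematical Theory of Dilute Gases* (Springer, 1994), Chap. 3.
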